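\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*),leftmargin=2em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddc}{\sqrt{-1}\partial\bar\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Pcal}{\mathcal P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Numerical criteria with differential form coefficients]
{Nakai-Moishezon type criteria for Hessian type equations with
differential form coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

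\begin{document}
\begin{abstract}
We study the equation $\sum_j\omega^{n-j}\wedge\Omega_j/(n-j)!=0$ on a
compact K\"ahler manifold, where the $\Omega_j$ are closed $(j,j)$-forms
that need not be powers of a K\"ahler form. We characterize numerically
the classes containing an admissible form, for every convex elliptic
operator of degree $n$ of this type and for monotone limits of such
operators. This contains the criterion of Fu, Li, Zhang, and Zhang for
right-Noetherian polynomials. For an open dense set of the operators of
degree $n$, we prove a second order estimate and show that the criterion
is equivalent to smooth solvability. Applications include the
supercritical LYZ equation with a correction such as the Todd form, and a
Demailly-P\u{a}un theorem for mixed Hessian cones.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

By Yau's theorem \cite{Yau}, the complex Monge-Amp\`ere equation can be
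solved in every K\"ahler class, and by the theorem of Demailly and
P\u{a}un \cite{DP}, K\"ahler classes can be recognized from their
intersection numbers with subvarieties. The same two steps have since
been carried out for other equations. Chen \cite{Chen} and Song
\cite{Song} obtained the numerical criterion for the $J$-equation, and
Datar and Pingali \cite{DatarPingali} treated generalized Monge-Amp\`ere
equations on projective manifolds. For the supercritical
Leung-Yau-Zaslow (LYZ) equation, the estimates are due to Collins, Jacob,
and Yau \cite{CJY}, and the numerical criteria to Chen \cite{Chen} and
Chu, Lee, and Takahashi \cite{CLT}.

Lin's right-Noetherian polynomials \cite{LinConvexity,Lin} give a common
framework for these equations. Following work of Chen, Nie, and Xu
\cite{CNX} in the projective case, Fu, Li, Zhang, and Zhang \cite{FLZZ}
proved a numerical criterion for all such polynomials on compact K\"ahler
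manifolds. Fang and Ma \cite{FMSpectral} then supplied the existence
theorem in degree less than the dimension. Coercivity and the semistable
case were studied in \cite{CLN} and \cite{FLZZ2}. These criteria all
concern \emph{spectral} equations, which depend only on the eigenvalues
of the unknown form with respect to one K\"ahler metric.

Much less is known when the coefficients are general closed forms. Fang
and Ma \cite{FMForms} treated equations with leading term $\omega^n$ and
lower coefficients of negative sign, under further structural
hypotheses. In \cite[Section 1.6]{FMSpectral} they list two open problems
beyond that case: the second order estimate, and the passage from
numerical inequalities to an admissible representative. Delloque
\cite{Delloque} asks for assumptions on the coefficients that cover the
equations of both \cite{FLZZ} and \cite{FMForms}, and as a first step
solves almost spectral real equations on Riemannian manifolds.

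In degree $n$ we solve the numerical problem, assuming only ellipticity
and convexity, and we prove the second order estimate for an open dense
set of such operators. The numerical criterion extends to a class of
operators of lower degree that includes all those of \cite{FLZZ}.

In what follows, $X$ is a compact connected K\"ahler manifold of
dimension $n$, and $\alpha$ is a smooth closed real $(1,1)$-form. The
letter $V$ denotes an irreducible analytic subvariety, possibly $X$
itself, and $p=\dim V$. We omit the wedge sign.

\subsection{Polynomial equations}

A \emph{mixed form} is a sum $\Omega=\Omega_0+\dots+\Omega_n$, where
$\Omega_j$ is a smooth real $(j,j)$-form. For a real $(1,1)$-form
$\omega$, the $(q,q)$-part of $e^\omega\Omega$ is
\[
 \Phi_q(\omega)=\Phi_q^\Omega(\omega)
 =\sum_{j=0}^q\frac{\omega^{q-j}}{(q-j)!}\,\Omega_j .
\]
For a real $(q,q)$-form, the notation $>0$ (or $\ge0$) means that its
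restriction to every complex $q$-plane is a positive (or nonnegative)
volume form. We say that $\Omega$ has \emph{order} $k$, where $0\le k<n$,
if $\Omega_j=0$ for $j<k$ and $\Omega_k>0$. Then $\Phi_n$ has degree
$n-k$, and at each point we put
\[
 \Ccal_\Omega=\{\omega:\Phi_q(\omega)>0,\ k<q\le n\},\qquad
 \Dcal_\Omega=\{\omega:\Phi_q(\omega)>0,\ k<q<n\}.
\]
As is customary, we call these sets cones, although they need not be
invariant under dilation. A form with values in $\Ccal_\Omega$ is
\emph{admissible}.

A mixed form $\Theta$ is \emph{monic} if $\Theta_0=1$. We use three
conditions.
\begin{itemize}
\item A monic form $\Theta$ is \emph{ideal} if, at every point, the set
$\{\Phi_n^\Theta>0\}$ has a connected component that is convex and stable
under addition of semipositive forms. This component is then
$\Ccal_\Theta$ (Lemma~\ref{lem:geometry}).
\item It is \emph{strictly ideal} if, for every $x\in X$, all monic forms
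on $T_xX$ close to $\Theta(x)$ are ideal.
\item A closed mixed form $\Omega$ of order $k$ is an \emph{ideal limit}
if there are closed ideal forms $\Theta^{(l)}$ and constants $a_l>0$ such
that $a_l\Theta^{(l)}\to\Omega$ uniformly and the cones
$\Ccal_{\Theta^{(l)}}$ are nondecreasing in $l$.
\end{itemize}
The name comes from the work of Fang and Ma \cite{FMIdeal,FMSpectral}: a
monic form is ideal whenever $\Phi_n$ is an ideal G\aa rding elliptic
operator in their sense. The closed strictly ideal forms are open and
dense among the closed ideal forms (Lemma~\ref{lem:product}). Every
closed ideal form is an ideal limit of order zero.

\begin{theorem}\label{thm:PDE}
Let $\Theta$ be closed and strictly ideal, with
$\int_X\Phi_n(\alpha)=0$. The following are equivalent.
\begin{enumerate}
\item For some K\"ahler form $\kappa$, we have
$\int_V\kappa^{p-q}\Phi_q(\alpha)>0$ for all $V$ and
$0\le q\le\min\{p,n-1\}$.
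\item For some K\"ahler form $\kappa$, we have
$\int_V\Phi_p(\alpha+t\kappa)\ge0$ for all $V$ and $t\ge0$, with strict
inequality when $V\ne X$.
\item The class $[\alpha]$ contains a smooth form in $\Dcal_\Theta$.
\item The class $[\alpha]$ contains a smooth form $\omega\in\Dcal_\Theta$
with
\[
 \frac{\omega^n}{n!}+\frac{\omega^{n-1}}{(n-1)!}\,\Theta_1+\dots
 +\omega\,\Theta_{n-1}+\Theta_n=0 .
\]
\end{enumerate}
The form in \textup{(iv)} is unique. If $X$ is projective, these
conditions hold if and only if $\int_V\Phi_p(\alpha)>0$ for all $V\ne X$.
\end{theorem}

No sign or symmetry is imposed on the coefficients. Our main theorem,
which produces the admissible form, does not require strictness either.
For a closed mixed form $\Omega$ of order $k$, let
$\Kcal_\Omega\subset H^{1,1}(X,\R)$ be the set of classes containing a
smooth admissible form, and let
\[
 \Pcal_\Omega=\Bigl\{[\alpha]:\int_V\Phi_p(\alpha)>0
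   \text{ for all $V$ with }p>k\Bigr\}.
\]

\begin{theorem}\label{thm:main}
Let $\Omega$ be an ideal limit of order $k$, and let $\kappa$ be any
K\"ahler form. The following are equivalent.
\begin{enumerate}
\item $\int_V\kappa^{p-q}\Phi_q(\alpha)>0$ for all $V$ and $k\le q\le p$.
\item $[\alpha]$ lies in the connected component of $\Pcal_\Omega$ that
contains $t[\kappa]$ for all large $t$.
\item $[\alpha]\in\Kcal_\Omega$.
\end{enumerate}
In this case the integrals in \textup{(i)} are at least
$\delta\int_V\kappa^p$, with $\delta>0$ independent of $V$ and $q$. If
$X$ is projective, then $\Kcal_\Omega=\Pcal_\Omega$.
\end{theorem}

\begin{proposition}\label{prop:examples}
The following mixed forms are ideal limits.
\begin{enumerate}
\item $1-\Lambda$, where $\Lambda$ is closed, $\Lambda_0=0$, and every
$\Lambda_j\ge0$. This form is ideal.
\item $\Theta\chi_1\cdots\chi_k$, where $\Theta$ is closed and ideal, the
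$\chi_i$ are K\"ahler, and $k<n$.
\item The form whose $\Phi_q$ are, up to positive factors, the forms
$\Phi_q^g(\,\cdot\,,\chi)$ attached in \cite{FLZZ} to a right-Noetherian
polynomial $g$ of degree $1\le d\le n$ and a K\"ahler form $\chi$.
\end{enumerate}
\end{proposition}

Taking $g=f+\varepsilon$ in (iii), we recover \cite[Theorem 1.2]{FLZZ}
from Theorem~\ref{thm:main}. Together with Lin's existence theorem
\cite{Lin}, this also gives \cite[Theorem 1.1]{FLZZ}. Case (i) concerns
operators of the type studied in \cite{FMForms}, with no uniform
positivity required of $\Lambda$.

There are two limits to what we prove. We obtain smooth solutions only
for strictly ideal forms. We also do not know whether every convex
elliptic operator of degree less than $n$ with closed coefficients is an
ideal limit.

\subsection{The LYZ equation with a correction term}

Let $\chi$ be K\"ahler, and let $U=1+U_1+\dots+U_n$, where $U_j$ is a
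closed complex $(j,j)$-form. We say that $U$ is \emph{$\chi$-small} if
every point has a $\chi$-unitary coframe in which the absolute values of
the coefficients of $U-1$ have sum less than one. Any $U$ is
$R\chi$-small for large $R$. Let $Z_q(\omega)$ be the $(q,q)$-part of
$e^{\omega+\ii\chi}U$.

\begin{theorem}\label{thm:LYZ}
Let $U$ be $\chi$-small, let $0<\vartheta<\pi$, and put
$\Phi_q=\Re Z_q-\cot\vartheta\,\Im Z_q$. Suppose that
$\int_X\Phi_n(\alpha)=0$. Then the equation
\begin{equation}\label{eq:LYZ}
 \Im\bigl(e^{-\ii\vartheta}Z_n(\omega)\bigr)=0
\end{equation}
has a smooth solution $\omega\in[\alpha]$ with $\Phi_q(\omega)>0$ for all
$q<n$ if and only if condition \textup{(i)}, or equivalently
\textup{(ii)}, of Theorem~\ref{thm:PDE} holds.
\end{theorem}

For $U=1$ this is the supercritical LYZ equation of \cite{Chen,CLT}. In
general, \eqref{eq:LYZ} is a rank one $Z$-critical equation of Dervan,
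McCarthy, and Sektnan \cite{DMS}, the basic example of $U$ being a
Chern-Weil representative of $\sqrt{\operatorname{Td}(X)}$. The bound on
$U$ does not depend on $[\alpha]$ or $\vartheta$.

\subsection{The mixed Hessian cones}

\begin{theorem}\label{thm:mixed}
Let $1\le k<n$, and let $\chi_1,\dots,\chi_k$ be closed real
$(1,1)$-forms such that $\chi_1$ is K\"ahler and
$\chi_{j+1}\in\Ccal_{\chi_1\cdots\chi_j}$ for $1\le j<k$. Put
$\Omega=\chi_1\cdots\chi_k$. The classes containing a smooth form
$\omega$ with $\omega^j\Omega>0$ for $1\le j\le n-k$ form the connected
component of
\[
 \Bigl\{[\alpha]:\int_V\alpha^{p-k}\chi_1\cdots\chi_k>0
 \text{ for all $V$ with }p>k\Bigr\}
\]
that contains the K\"ahler cone.
\end{theorem}

The hypothesis holds for arbitrary K\"ahler forms $\chi_i$. When they
all coincide, the result is \cite[Theorem 10.1]{FLZZ}. Compare the
component description for sequential $m$-positivity conjectured by E.~Li
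\cite[Conjecture 8.1]{Li}.

\subsection{Outline of the proof}

Our substitute for symmetry is the fact that monic mixed forms are
invertible. If $\Xi$ is ideal and $\Lambda$ is strongly positive, then
$\Xi(1-\Lambda)$ is ideal. Conversely, all monic forms near a strictly
ideal one can be written in this way with \emph{one fixed} $\Xi$. Near a
point, the equation therefore becomes
\[
 \sum_ic_i(x)R_i(\omega)=1,
\]
where the $c_i$ are positive and the $R_i$ are log-convex and independent
of $x$. The left side is jointly convex in $(\log c_i,\omega)$.
Differentiating it along a suitable family of holomorphic maps gives the
second order estimate, with no use of eigenvalue derivatives.

The geometric part follows the scheme of \cite{DP,Chen,Song,FLZZ}: one
constructs a current on each subvariety and glues by induction on the
dimension. The idea of approximating an operator of lower degree by
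operators of degree $n$ is taken from \cite{CNX,FLZZ}. Working in the
larger class shortens this scheme, because ideal forms remain ideal after
pullback to a resolution. Multiplication by $1-s(e^\rho-1)$, with $\rho$
K\"ahler, then makes them strictly ideal, and our existence theorem
applies on the resolution. We need neither the numerical perturbation
lemma of \cite{FLZZ} nor the currents supported on null sets of
\cite{Tosatti}.

The pointwise algebra is in Section~\ref{sec:prelim} and the estimates
are in Section~\ref{sec:estimates}.
Sections~\ref{sec:mass}--\ref{sec:global} prove Theorems~\ref{thm:PDE}
and~\ref{thm:main}. The last three sections contain the applications and
an example.

\section{Preliminary}\label{sec:prelim}

\subsection{Notation and positivity}

In this section $(T,\kappa)$ is a Hermitian vector space of dimension
$n$, and $\Hcal$ is the space of real $(1,1)$-forms on $T$. Mixed forms
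make up a commutative algebra in which the monic forms are invertible.

A \emph{simple} form of degree $j$ is a product
$\Psi=\prod_{i=1}^j\ii\,\ell_i\bar\ell_i$, where the $\ell_i\in T^*$ are
independent. For an $(n-j,n-j)$-form $\Phi$, the density of $\Psi\Phi$ is
a fixed positive multiple of the density of $\Phi$ on
$\bigcap_i\ker\ell_i$. Nonnegative combinations of simple forms are
\emph{strongly positive}, and multiplication by them preserves the
relation $\ge0$. Simple forms span the real $(j,j)$-forms, and $\kappa^j$
is interior to the strongly positive cone; see
\cite[Chapter III, Section 1]{Demailly}.

An \emph{upper set} is a nonempty set that is stable under addition of
semipositive forms. Since any two forms have a common upper bound, upper
sets are connected and any two of them meet. The identity
\begin{equation}\label{eq:taylor}
 \Phi_q(A+B)=\sum_{j=0}^q\frac{B^j}{j!}\,\Phi_{q-j}(A)
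\end{equation}
shows that, for $\Omega$ of order $k$, the cone $\Ccal_\Omega$ is an open
upper set. It also shows that
$\overline{\Ccal_\Omega}=\{A:\Phi_q(A)\ge0\text{ for all }q\}$ and that
$\overline{\Ccal_\Omega}+B\subset\Ccal_\Omega$ for $B>0$.

If $\Theta$ is monic, then $A+\Theta_1>0$ on $\Ccal_\Theta$. Hence the
\emph{depth}
\[
 \tau_\Theta(A)=\sup\{t\in\R:A-t\kappa\in\Ccal_\Theta\}
\]
is a finite Lipschitz function on $\Hcal$. It is positive exactly on
$\Ccal_\Theta$ and vanishes exactly on $\partial\Ccal_\Theta$.

\begin{lemma}\label{lem:continuity}
Let $\Theta$ be monic and $\varepsilon>0$. For all monic
$\Theta',\Theta''$ sufficiently close to $\Theta$, we have
$\overline{\Ccal_{\Theta'}}+\varepsilon\kappa\subset\Ccal_{\Theta''}$. In
particular, $\tau_\Theta(A)$ is continuous in $(\Theta,A)$.
\end{lemma}

\begin{proof}
For $A\in\overline{\Ccal_{\Theta'}}$, write
\[
 e^{A+\varepsilon\kappa}\Theta''
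 =\bigl(e^A\Theta'\bigr)\bigl(e^{\varepsilon\kappa}\Theta''(\Theta')^{-1}\bigr).
\]
The first factor is monic and its components are $\ge0$. The second is
independent of $A$ and close to $e^{\varepsilon\kappa}$, so its
components are interior to the strongly positive cones. Every component
of the product is therefore $>0$.
\end{proof}

For a subspace $E\subset T$, let $\Ccal_{\Omega|E}$ be the set of real
$(1,1)$-forms $A$ on $E$ with $\Phi^{\Omega|E}_q(A)>0$ for
$k<q\le\dim E$. There is no condition if $\dim E\le k$.

\begin{lemma}\label{lem:normal}
Let $\Omega$ have order $k$, and let $N\in\Hcal$ be semipositive with
kernel $E$. If $A|_E\in\Ccal_{\Omega|E}$, then $A+tN\in\Ccal_\Omega$ for
large $t$. Thus $\Ccal_{\Omega|E}$ is the image of $\Ccal_\Omega$ under
restriction.
\end{lemma}

\begin{proof}
If $\ell\in T^*$ vanishes on $E$, then $\sigma=\ii\,\ell\bar\ell$ is
bounded by a multiple of $N$. By induction on the codimension, we may
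therefore assume that $E=\ker\ell$ and $N=\sigma$. Restrict
\[
 \Phi_q(A+t\sigma)=\Phi_q(A)+t\sigma\Phi_{q-1}(A)
\]
to a $q$-plane $E'$, where $q>k$. If $E'\subset E$, the result is
positive and independent of $t$. Otherwise the coefficient of $t$ is
positive, because $\Phi_{q-1}(A)$ is positive on $E'\cap E$. Hence the
open sets of planes on which $\Phi_q(A+t\sigma)$ is positive increase
with $t$ and cover the Grassmannian, which is compact.
\end{proof}

\subsection{Ideal polynomials}

We order $\Hcal\times\R^r$ by the product of the semipositive cone and
the nonnegative orthant, and define upper sets accordingly. A polynomial
$F$ on this space is \emph{ideal} if $\{F>0\}$ has a component $U_F$ that
is a convex upper set. Equivalently, there is an open convex upper set on
which $F>0$ and on whose boundary $F=0$. Every upper set on which $F>0$
is contained in $U_F$. The next lemma and the concavity statements derived
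from it belong to the theory of Fang and Ma \cite{FMIdeal}. We give the
proofs because they are short.

\begin{lemma}\label{lem:affine}
Let $F$ be ideal and affine on all lines in a direction $\sigma\ge0$.
Suppose that the derivative $F_\sigma$ is not identically zero. Then
$F_\sigma$ is ideal, $U_F=U_{F_\sigma}\cap\{F>0\}$, and $F/F_\sigma$ is
concave and nondecreasing on $U_{F_\sigma}$.
\end{lemma}

\begin{proof}
Since $U_F$ is an upper set, $F_\sigma\ge0$ on it. If $F_\sigma$ vanished
at a point of $U_F$, the line through that point in the direction
$\sigma$ would lie in $U_F$. By openness and convexity, so would every
parallel line meeting $U_F$. This would force $F_\sigma\equiv0$.

Thus $F_\sigma>0$ on the open convex upper set $U'=U_F+\R\sigma$. On each
line of $U'$ in the direction $\sigma$, the set $\{F>0\}$ is a ray that
meets $U_F$. Hence $U_F=U'\cap\{F>0\}$ and
\[
 F(A)/F_\sigma(A)=\sup\{t:A-t\sigma\in U_F\}\qquad(A\in U').
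\]
This function is concave and nondecreasing. Finally, suppose that
$F_\sigma(A)>0$ for some $A\in\partial U'$. After moving $A$ along
$\sigma$, we may assume $F(A)>0$. Then $A\in\overline{U_F}$, so
$A\in U_F\subset U'$, a contradiction.
\end{proof}

\subsection{Geometry of the cones}

For a simple form $\Psi$ of degree $j\ge1$, put
\[
 R^\Theta_\Psi(A)=\frac{\Psi\,\Phi^\Theta_{n-j}(A)}{\Phi^\Theta_n(A)},
 \qquad A\in\Ccal_\Theta .
\]

\begin{lemma}\label{lem:geometry}
Let $\Theta$ be ideal.
\begin{enumerate}
\item The convex upper component of $\{\Phi_n>0\}$ is $\Ccal_\Theta$.
Each $R_\Psi^\Theta$ is positive, log-convex, and nonincreasing. In
particular, $\log\Phi_n$ is concave on $\Ccal_\Theta$.
\item The depth $\tau_\Theta$ is concave, and
$\Phi_n(A)\le\tau_\Theta(A)\,\kappa\,\Phi_{n-1}(A)$ for
$A\in\Ccal_\Theta$.
\item If $L:T'\to T$ is complex linear and $\dim T'\le n$, then
$L^*\Theta$ is ideal.
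\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a $q$-plane $E$, let $\Phi_E(A)$ be the density of
$\Phi_q(A)|_E$. It is a nonzero polynomial in $A|_E$, and
$\Phi_{\{0\}}=1$. The polynomial $\Phi_T$ is affine in the direction
$\ii\,\ell\bar\ell$, and its derivative is a positive multiple of
$\Phi_{\ker\ell}$. By Lemma~\ref{lem:affine} and induction, the
restriction of $\Theta$ to every subspace is ideal, and every $\Phi_E$ is
positive on $U_{\Phi_T}$. Moreover, $\Phi_E/\Phi_{E'}$ is concave and
nondecreasing there whenever $E'$ is a hyperplane of $E$. Thus
$U_{\Phi_T}\subset\Ccal_\Theta$. The reverse inclusion holds because
$\Ccal_\Theta$ is an upper set on which $\Phi_n>0$. Using a flag from the
kernel of $\Psi$ to $T$, we write $1/R_\Psi^\Theta$ as a product of $j$
positive concave nondecreasing functions. The last assertion is the case
$j=n$.

(ii) Concavity follows from the convexity of $\Ccal_\Theta$. For the
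inequality we argue as in \cite[Lemma 2.3]{FLZZ}. By \eqref{eq:taylor},
the function $t\mapsto\Phi_n(A-t\kappa)$ is convex on
$[0,\tau_\Theta(A)]$. It vanishes at the right endpoint and lies above
its tangent line at $0$.

(iii) We have already treated injective maps, and $L$ is a limit of such
maps. A monic form $\Upsilon$ is ideal if and only if $\tau_\Upsilon$ is
concave and $\Phi_n^\Upsilon(A-\tau_\Upsilon(A)\kappa)=0$ for all $A$. By
Lemma~\ref{lem:continuity}, these conditions are closed in $\Upsilon$. We
apply this on $T'$.
\end{proof}

\begin{lemma}\label{lem:product}
Let $\Xi$ be ideal and $\Lambda=\sum_ic_i\Psi_i$, where $c_i\ge0$ and the
$\Psi_i$ are simple of positive degrees. Then $\Xi(1-\Lambda)$ is ideal,
and
\[
 \Ccal_{\Xi(1-\Lambda)}
 =\Bigl\{A\in\Ccal_\Xi:\sum_ic_iR^\Xi_{\Psi_i}(A)<1\Bigr\}.
\]
For every $s>0$, the form $\Xi\,(1-s(e^\kappa-1))$ is strictly ideal.
\end{lemma}

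\begin{proof}
The function $H=\sum_ic_iR^\Xi_{\Psi_i}$ is convex and nonincreasing, and
$H(t\kappa)\to0$ as $t\to\infty$. So $U=\{A\in\Ccal_\Xi:H(A)<1\}$ is an
open convex upper set. On $U$ we have
\[
 0<\Phi_n^{\Xi(1-\Lambda)}=(1-H)\,\Phi_n^\Xi\le\Phi_n^\Xi .
\]
At a boundary point of $U$, either $H=1$ or $\Phi_n^\Xi=0$. In both cases
$\Phi_n^{\Xi(1-\Lambda)}$ vanishes. This proves the first assertion. If a
monic form $\Upsilon$ is close to $\Xi(1-s(e^\kappa-1))$, then
$1-\Xi^{-1}\Upsilon$ is close to $s(e^\kappa-1)$ and has no constant
term. It is therefore strongly positive, and $\Upsilon$ is ideal.
\end{proof}

\begin{lemma}\label{lem:limit}
If $\Omega$ is an ideal limit, then
$\Ccal_\Omega=\bigcup_l\Ccal_{\Theta^{(l)}}$ at every point. In
particular, $\Ccal_\Omega$ is convex, and a smooth form on $X$ that is
admissible for $\Omega$ is admissible for $\Theta^{(l)}$ when $l$ is
large.
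\end{lemma}

\begin{proof}
Let $U$ be the union. It is an open upper set on which all
$\Phi_q^\Omega\ge0$, so $U\subset\Ccal_\Omega$. Let $A\in\partial U$ and
$t>0$. For large $l$ we have $0<\tau_{\Theta^{(l)}}(A+t\kappa)\le t$.
Passing to the limit in Lemma~\ref{lem:geometry}(ii), we obtain
$\Phi^\Omega_n(A+t\kappa)\le t\kappa\,\Phi^\Omega_{n-1}(A+t\kappa)$.
Hence $\Phi_n^\Omega(A)\le0$. The connected set $\Ccal_\Omega$ thus
avoids $\partial U$, and so equals $U$. The last assertion follows from
the compactness of $X$.
\end{proof}

\section{Existence from subsolutions}\label{sec:estimates}

\begin{theorem}\label{thm:existence}
Let $\Theta$ be closed and strictly ideal, and let $\theta$ be a closed
admissible form. For every smooth volume form $\mu>0$ with
$\int_X\mu=\int_X\Phi_n(\theta)$, there is a unique smooth admissible
form $\omega\in[\theta]$ such that $\Phi_n(\omega)=\mu$.
\end{theorem}

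Replacing $(\Theta,\theta)$ by $(e^{-\Theta_1}\Theta,\theta+\Theta_1)$,
we assume in this section that $\Theta_1=0$. Admissible forms are then
positive. Fix a K\"ahler form $\kappa$ and $\varepsilon>0$ such that
$\theta-\varepsilon\kappa$ is admissible. Let $\omega=\theta+\ddc u$ be a
smooth admissible solution with $\sup u=0$. The constants below depend
only on $X,\kappa,\Theta,\theta$ and on the $C^2$ norm of
$\log(\mu/\kappa^n)$.

\subsection{The uniform estimate}

\begin{lemma}\label{lem:C0}
We have $u\ge-C$.
\end{lemma}

\begin{proof}
This is B\l ocki's argument \cite{Blocki}, in the form used by
Sz\'ekelyhidi \cite{Szekelyhidi}. Since $\omega>0$, we have
$\|u\|_{L^1}\le C$. On a unit coordinate ball centered at a minimum point
of $u$, put $v=u+\delta|z|^2$, where
$\delta\ddc|z|^2\le\varepsilon\kappa$. Let $P$ be the set where
$|Dv|<\delta/2$ and the tangent plane of $v$ lies below its graph. The
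Alexandrov-Bakelman-Pucci principle gives
$\int_P\det D^2v\ge c\,\delta^{2n}$. On $P$ we have $D^2v\ge0$ and
$\omega\ge\theta-\varepsilon\kappa+\ddc v$, so \eqref{eq:taylor} yields
$(\ddc v)^n\le n!\,\mu$. Hence $\det D^2v\le C\det(v_{j\bar k})^2\le C$
on $P$, and the volume of $P$ is bounded below. Since
$u\le\inf u+\delta/2$ on $P$, the $L^1$ bound gives the result.
\end{proof}

\subsection{The second order estimate}

The next estimate has the form introduced by Hou, Ma, and Wu \cite{HMW}.
The use of a family of holomorphic maps to bound second derivatives goes
back to Bedford and Taylor \cite{BT}. The use of the subsolution in
Step~4 is modeled on \cite{Guan,Szekelyhidi}.

\begin{proposition}\label{prop:C2}
We have $\omega\le C\bigl(1+\sup_X|\nabla u|^2\bigr)\kappa$.
\end{proposition}

\begin{proof}
\emph{Step 1: the maximum point.}
Let $\lambda_{\max}$ be the largest eigenvalue of $\omega$ with respect
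to $\kappa$. Let $x_0$ be a maximum point of $\log\lambda_{\max}-Nu$,
where $N\ge1$ will be chosen below, and put
$\lambda=\lambda_{\max}(x_0)$. By Lemma~\ref{lem:C0}, it suffices to
bound $\lambda$. After an affine change in a chart of a fixed finite
atlas, we have coordinates centered at $x_0$ in which
$\kappa(0)=\beta:=\ii\sum dz^jd\bar z^j$ and $\omega(0)$ is diagonal,
with $\omega_{1\bar1}(0)=\lambda$. The data have uniformly bounded
derivatives in these coordinates. The function
$\log\omega_{1\bar1}-\log\kappa_{1\bar1}-Nu$ has a local maximum at $0$.
Put
\[
 \ell(z)=\sum_j(\partial_j\log\omega_{1\bar1})(0)\,z^j,\qquad
 w=e^{-2\Re\ell}\,\omega_{1\bar1}.
\]
Then $w(0)=\lambda$, $dw(0)=0$, and
$\ddc\log w=\ddc\log\omega_{1\bar1}$. At $0$ we obtain
\begin{equation}\label{eq:max}
 |\ell|\le C+N|\nabla u|,\qquad
 \lambda^{-1}\ddc w\le C_1\beta-N(\theta-\omega),
\end{equation}
where $|\ell|$ is the norm of the linear form $\ell$. All constants in
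this proof are independent of $N$ until it is fixed.

\emph{Step 2: factorization.}
Choose once and for all finitely many simple forms $\Psi_i$ on
$\mathbb C^n$, of positive degrees, that span the mixed forms without
constant term and have $e^\beta-1$ as a combination with all coefficients
positive. This is possible because each $\beta^j$ is interior to the
strongly positive cone.

By strictness and compactness, there is $s>0$ such that
$\Theta\,(1-s(e^\kappa-1))^{-1}$ is ideal on $X$. Let $\Xi$ be its value
at $x_0$. As $\mu$ has top degree,
\[
 (\Theta-\mu)(0)=\Xi\,\bigl(1-s(e^\beta-1)-\mu(0)\bigr)
 =\Xi\,\Bigl(1-\sum_ic_i\Psi_i\Bigr),\qquad C^{-1}\le c_i\le C.
\]
Put $R_i=R^\Xi_{\Psi_i}$ and $H=\sum c_iR_i$. At $x_0$,
Lemma~\ref{lem:product} gives $\Ccal_\Theta\subset\Ccal_\Xi$, and
\begin{equation}\label{eq:H}
 \Phi_n^\Theta-\mu=(1-H)\,\Phi_n^\Xi\quad\text{on }\Ccal_\Xi .
\end{equation}
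In particular, $H(\omega)=1$. Let $F$ be the differential of $-H$ at
$\omega(0)$. This linear functional is nonnegative on semipositive forms.
By convexity,
\begin{equation}\label{eq:support}
 F(B-\omega)\ge1-H(B)\qquad(B\in\Ccal_\Xi).
\end{equation}

\emph{Step 3: differentiating the equation.}
For small $\zeta\in\mathbb C$, consider the holomorphic map
$\phi_\zeta(z)=z+\zeta e^{-\ell(z)}e_1$ near $0$, and set
\[
 A(\zeta)=(\phi_\zeta^*\omega)(0),\qquad
 \Upsilon(\zeta)=\bigl(\phi_\zeta^*(\Theta-\mu)\bigr)(0).
\]
Write $\Delta$ for $\partial_\zeta\partial_{\bar\zeta}$ at $\zeta=0$. If
$\omega=\ddc h$ near $0$, then $\Delta(h\circ\phi_\zeta)=w$. Therefore
$\Delta A=\ddc w(0)$.

The monic form $\Upsilon(\zeta)$ is a smooth function, with bounded first
and second derivatives, of $\phi_\zeta(0)=\zeta e_1$ and
$D\phi_\zeta(0)=I-\zeta\,e_1\otimes\ell$. Apply a fixed linear right
inverse of $(c_i)\mapsto\sum c_i\Psi_i$ to
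$\Xi^{-1}(\Upsilon(0)-\Upsilon(\zeta))$. This gives smooth real functions
$c_i(\zeta)$ with $c_i(0)=c_i$ and
\[
 \Upsilon(\zeta)=\Xi\,\Bigl(1-\sum_ic_i(\zeta)\Psi_i\Bigr),\qquad
 |\Delta\log c_i|\le C(1+|\ell|^2).
\]
The equation says that the top component of $e^\omega(\Theta-\mu)$
vanishes. Pulling it back by $\phi_\zeta$, we find
\[
 \sum_ie^{g_i(\zeta)}=1,\qquad
 g_i(\zeta)=\log c_i(\zeta)+\log R_i(A(\zeta)),
\]
for all small $\zeta$. Hence $\sum_ie^{g_i(0)}\Delta g_i\le0$. Since
$\log R_i$ is convex, $\Delta\log R_i(A)\ge d\log R_i(\Delta A)$. It
follows that
\begin{equation}\label{eq:key}
 F\bigl(\ddc w(0)\bigr)\ge-C(1+|\ell|^2).
\end{equation}

\emph{Step 4: the subsolution.}
Let $\sigma=\ii\,dz^1d\bar z^1$. There is a uniform $R>0$ such that, at
$x_0$,
\[
 R\beta\in\Ccal_\Xi,\qquad H(R\beta)\le\tfrac12,\qquad
 \Phi_n^\Theta(\theta-\varepsilon\beta+R\sigma)\ge\mu .
\]
The last inequality uses $\Phi_{n-1}^\Theta(\theta-\varepsilon\kappa)>0$.
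By \eqref{eq:H}, \eqref{eq:support}, and $\omega>0$,
\[
 F(\beta)\ge\frac1{2R},\qquad
 F(\theta-\omega)\ge\varepsilon F(\beta)-RF(\sigma).
\]
The second inequality and $\omega\ge\lambda\sigma$ give
$\lambda F(\sigma)\le F(\omega)\le C_2F(\beta)$. We may assume that
$\lambda\ge2C_2R/\varepsilon$, and then
$F(\theta-\omega)\ge\frac\varepsilon2F(\beta)$. Take
$N\ge2(C_1+1)/\varepsilon$. Combining \eqref{eq:max} and \eqref{eq:key},
we obtain
\[
 -C\,\frac{1+N^2|\nabla u|^2}{\lambda}
 \le\Bigl(C_1-\frac{N\varepsilon}2\Bigr)F(\beta)\le-\frac1{2R}.
\]
This is the required bound for $\lambda$.
\end{proof}

\subsection{The continuity method}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Consider the equations $\Phi_n(\omega)=(1-t)\Phi_n(\theta)+t\mu$ for
$0\le t\le1$. The form $\theta$ is a solution for $t=0$. The
linearization is $v\mapsto\ddc v\,\Phi_{n-1}(\omega)$. Since
$\Phi_{n-1}(\omega)$ is closed and positive, this operator is elliptic
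and self-adjoint, its kernel consists of the constants, and its image
consists of the forms of integral zero. So the set of $t$ for which there
is an admissible solution is open.

We bound the gradient by the blow-up argument of \cite{DK}. Suppose that
$M_j=\sup|\nabla u_j|=|\nabla u_j|(x_j)\to\infty$ along a sequence of
solutions. In coordinates centered at $x_j$, the functions $u_j(z/M_j)$
are bounded and have bounded complex Hessians, by Lemma~\ref{lem:C0} and
Proposition~\ref{prop:C2}. A subsequence converges in
$C^1_{\mathrm{loc}}(\mathbb C^n)$ to a bounded function with nonzero
gradient at $0$. The limit is plurisubharmonic, because
$\ddc u_j\ge-\theta$. This contradicts Liouville's theorem.

Thus $\omega$ is uniformly bounded. Since $\Phi_n(\omega)$ is bounded
below and $\Phi_n$ vanishes on $\partial\Ccal_\Theta$, the values of
$\omega$ stay in a compact subset of the bundle of cones. On a small
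coordinate ball they therefore lie in a fixed compact convex set
contained in all the cones over that ball. On this set $\log\Phi_n$ is
smooth, concave, and uniformly elliptic. Under these hypotheses, the
complex Evans-Krylov theorem \cite[Theorem 1.2]{TWWY} gives an interior
$C^{2,\gamma}$ bound for $u$. Schauder estimates give all higher bounds,
so the set of $t$ is closed.

If $\omega$ and $\omega+\ddc v$ are two admissible solutions, then
$\ddc v\int_0^1\Phi_{n-1}(\omega+t\ddc v)\,dt=0$. The integrand is
positive by convexity of $\Ccal_\Theta$, so $v$ is constant.
\end{proof}

\section{Mass concentration}\label{sec:mass}

In this section and the next, $(W,\rho)$ is a compact connected K\"ahler
manifold of dimension $m\ge1$. We fix a closed ideal form $\Theta$ and a
smooth closed real $(1,1)$-form $\theta$ on $W$. Depth is measured with
respect to $\rho$. Let $\varrho_r$ be a standard radial mollifier
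supported in the ball of radius $r$.

We call a real $(1,1)$-current $S$ \emph{weakly admissible} if it has the
following property. Whenever $B$ is a coordinate ball and $K$ is a closed
convex upper set of constant forms containing $\Ccal_{\Theta(x)}$ for all
$x\in B$, the convolutions $S*\varrho_r$ take values in $K$ wherever they
are defined. Adding a positive current preserves this property.

The next proof combines a separation argument with the Cauchy-Schwarz
inequality, as in Chiose \cite{Chiose} and Popovici \cite{Popovici}; see
also \cite{Tosatti} and \cite[Proposition 4.2]{FLZZ}.

\begin{proposition}\label{prop:mass}
Suppose that $[\theta]$ contains an admissible form, and that $\delta>0$
satisfies
\[
 \int_W\Phi_m(\theta)>\delta\int_W\rho\,\Phi_{m-1}(\theta).
\]
Then there is a quasi-plurisubharmonic function $u$ such that
$\theta-\delta\rho+\ddc u$ is weakly admissible.
\end{proposition}

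\begin{proof}
Replace $\Theta$ by $\Theta(1-s(e^\rho-1))$ with $s>0$ small. The
hypotheses persist and the cones become smaller. By
Lemma~\ref{lem:product}, we may thus assume that $\Theta$ is strictly
ideal. Put $I=\int_W\Phi_m(\theta)$ and
$J=\int_W\rho\,\Phi_{m-1}(\theta)$. Both are positive.

Let $\mu>0$ be a smooth volume form of mass one.
Theorem~\ref{thm:existence} gives an admissible $\omega\in[\theta]$ with
$\Phi_m(\omega)=I\mu$. By Lemma~\ref{lem:geometry}(ii) and the
Cauchy-Schwarz inequality,
\begin{equation}\label{eq:CS}
 \int_W\tau_\Theta(\omega)\,\mu
 \ge I\int_W\frac{\mu}{\rho\,\Phi_{m-1}(\omega)}\,\mu\ge\frac IJ>\delta .
\end{equation}

Let $\mathcal T$ be the set of continuous functions $g$ such that
$0\le g\le\tau_\Theta(\omega)$ for some admissible $\omega\in[\theta]$.
It is convex because $\tau_\Theta$ is concave. It is bounded in $L^1$
because $\tau_\Theta(\omega)\rho\le\omega+\Theta_1$. We claim that the
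measure $\delta\rho^m$ lies in the weak closure of
$\{g\rho^m:g\in\mathcal T\}$. If not, the Hahn-Banach theorem gives a
continuous function $\varphi$ with
$\sup_{g\in\mathcal T}\int_Wg\varphi\rho^m<\delta\int_W\varphi\rho^m$.
Take for $g$ the product of $\tau_\Theta(\omega)$ and a cutoff
approximating the indicator function of $\{\varphi>0\}$. With
$\varphi_+=\max\{\varphi,0\}$, we get
\[
 \sup_\omega\int_W\tau_\Theta(\omega)\,\varphi_+\rho^m
 <\delta\int_W\varphi_+\rho^m .
\]
By the $L^1$ bound, this remains true when $\varphi_+$ is replaced by a
uniformly close smooth positive function. That contradicts
\eqref{eq:CS} and proves the claim.

Bounded sets of measures are weakly metrizable. Hence there are
continuous functions $g_j\to\delta$ weakly and admissible forms
$\omega_j=\theta+\ddc u_j$, with $\sup u_j=0$, such that
$\omega_j-g_j\rho\in\overline{\Ccal_\Theta}$. The $u_j$ are
$(\theta+\Theta_1)$-plurisubharmonic, so a subsequence converges in $L^1$
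to a quasi-plurisubharmonic function $u$. For $B$ and $K$ as above, the
forms $(\omega_j-g_j\rho)*\varrho_r$ take values in $K$ by convexity.
They converge pointwise to $(\theta-\delta\rho+\ddc u)*\varrho_r$.
\end{proof}

\section{Regularization and gluing}\label{sec:gluing}

We use the method of B\l ocki and Ko\l odziej \cite{BK} and Chen
\cite{Chen}; compare \cite[Theorem 5.1]{FLZZ}.
Lemma~\ref{lem:continuity} takes the place of unitary invariance.

\begin{proposition}\label{prop:gluing}
Suppose that $\theta-\delta\rho+\ddc u$ is weakly admissible, where $u$
is quasi-plurisubharmonic and $\delta>0$. Every proper analytic subset
$E\subset W$ is contained in a proper analytic subset $Y\subset W$ with
the following property. For every $v\in C^\infty(W)$ and every open set
$O\supset Y$, there is $w\in C^\infty(W)$ such that $w=v$ near $Y$ and,
at each point $x\in W$,
\[
 \theta+\ddc w\ge t\,(\theta+\ddc v)+(1-t)A
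\]
for some $A\in\Ccal_{\Theta(x)}$ and $t\in[0,1]$, with $t=0$ if
$x\notin O$.
\end{proposition}

\begin{proof}
We add to $u$ a small multiple of a quasi-plurisubharmonic function with
logarithmic poles along $E$ \cite[Lemma 2.1]{DP}, and halve $\delta$. We
may thus assume that the Lelong numbers satisfy $\nu(u,\cdot)\ge c_0>0$
on $E$. We also assume $u\le0$.

\emph{Step 1: local smoothing.}
Choose finitely many coordinate balls $B_i'\Subset B_i\Subset B_i''$ such
that the $B_i'$ cover $W$. If the balls are small,
Lemma~\ref{lem:continuity} shows that a translate $K_i$ of the closed
cone at the center satisfies
\[
 \Ccal_{\Theta(x)}\subset K_i,\qquad
 K_i+\tfrac\delta4\rho(x)\subset\Ccal_{\Theta(x)}\qquad(x\in B_i'').
\]
Let $u_i^r=u*\varrho_r$ in the $i$th chart. For small $r$, weak
admissibility implies that $\theta-\frac\delta2\rho+\ddc u_i^r$ is
admissible near $\overline{B_i}$. Fix $\varepsilon>0$ and smooth
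functions $b_i$ with $b_i=0$ on $B_i'$, $b_i=-\varepsilon$ near
$\partial B_i$, and $\ddc b_i\ge-\frac\delta2\rho$. Then
$\theta+\ddc(u_i^r+b_i)$ is admissible on $B_i$.

\emph{Step 2: comparison of charts.}
Using the distance of $\rho$, put
$\nu(x,r)=(\log r)^{-1}\sup_{d(x,y)\le r}u(y)\ge0$. We claim that there
is a constant $C_0$ such that
\begin{equation}\label{eq:compare}
 \bigl|u_i^r(x)-\nu(x,r)\log r\bigr|\le C_0\,\nu(x,r)+o(1)
\end{equation}
as $r\to0$, uniformly for $x\in\overline{B_i}$.

Choose a quadratic function $h\le0$ such that $\psi=u+h$ is
plurisubharmonic on $B_i''$. For $t\le R$, with $R$ small and fixed, let
$M(x,t)=\max_{|y-x|\le t}\psi(y)$. This function is nonpositive,
continuous in $x$, and nondecreasing and convex in $\log t$. Fix $L\ge2$
such that the geodesic ball of radius $r$ lies between the coordinate
balls of radii $r/L$ and $Lr$. Up to an error $O(r)$, the number
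$\nu(x,r)\log r+h(x)$ lies between $M(x,r/L)$ and $M(x,Lr)$. By
convexity,
\[
 D:=M(x,Lr)-M(x,r/L)\le2\log L\,\frac{-M(x,Lr)}{\log(R/(Lr))}
 \le C\nu(x,r)+o(1).
\]
The function $M(x,Lr)-\psi$ is nonnegative and superharmonic on
$B(x,2r)$, and it equals $D$ at a point $y$ with $|y-x|\le r/2$. Its mean
over $B(y,3r/2)\supset B(x,r)$ is at most $D$. Hence
$0\le M(x,Lr)-(\psi*\varrho_r)(x)\le CD$, and \eqref{eq:compare} follows.

The continuous functions $M(\cdot,t)/\log(t/R)$ decrease to
$\nu(u,\cdot)$ as $t\downarrow0$. By Dini's argument, every compact set
$Q\subset W$ satisfies
\begin{equation}\label{eq:dini}
 \limsup_{r\to0}\sup_Q\nu(\cdot,r)\le\max_Q\nu(u,\cdot),\qquad
 \liminf_{r\to0}\inf_Q\nu(\cdot,r)\ge\inf_Q\nu(u,\cdot).
\end{equation}

\emph{Step 3: gluing.}
Fix $0<c\le c_0$ with $4C_0c\le\varepsilon$, and let
$Y=\{\nu(u,\cdot)\ge c\}$. This set contains $E$, and it is a proper
analytic subset by Siu's theorem \cite{Siu}. Given $v$ and $O$, choose an
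open set $O'$ with $Y\subset O'\Subset O$. By upper semicontinuity, there
are numbers $0<a<a'<c$ such that $\nu(u,\cdot)<a$ on $W\setminus O'$. Set
\[
 f_i=u_i^r+b_i-a\log r,\qquad Y_r=\{\nu(\cdot,r)\ge a'\}.
\]
By \eqref{eq:dini}, $Y\subset Y_r\subset O'$ for small $r$. By
\eqref{eq:compare} and \eqref{eq:dini}, as $r\to0$, the function $f_i$
tends uniformly to $+\infty$ on $\overline{B_i}\setminus O'$ and to
$-\infty$ on $\overline{B_i}\cap Y_r$. On
$(\partial B_i\cap B_j')\setminus Y_r$ we have
$f_j-f_i\ge\varepsilon-2C_0c-o(1)$. We may therefore fix $r$ so small
that
\begin{align*}
 f_i&>v+\varepsilon/3&&\text{on }\overline{B_i}\setminus O',\\
 v&>f_i+\varepsilon/3&&\text{on }\overline{B_i}\cap Y_r,\\
 f_j&>f_i+\varepsilon/3&&\text{on }(\partial B_i\cap B_j')\setminus Y_r.
\end{align*}

Let $w$ be the regularized maximum
\cite[Chapter I, Lemma 5.18]{Demailly}, with parameter $\varepsilon/10$,
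of the functions $f_i$ on $B_i$ and $v$ on $O$. At each boundary point of
its domain, each of these functions is exceeded by more than
$\varepsilon/3$ by another one defined near that point, so it can be
omitted there. Hence $w$ is smooth, and for the same reason $w=v$ near
$Y$. The regularized maximum is convex, nondecreasing, and commutes with
adding constants. Thus $\ddc w$ dominates a convex combination of the
Hessians of the functions involved. Since $\Ccal_\Theta$ is convex, this
is the asserted inequality.
\end{proof}

\section{Local extension}\label{sec:local}

The induction below is arranged as in \cite[Proposition 6.3]{FLZZ}. Here
it includes $X$ itself, and no second induction on $\dim X$ is needed.

\begin{proposition}\label{prop:local}
Let $\Omega$ be an ideal limit of order $k$, and let
$[\alpha]\in\overline{\Kcal_\Omega}\cap\Pcal_\Omega$. For every closed
analytic subset $Z\subset X$, including $Z=X$, there is
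$v\in C^\infty(X)$ such that $\alpha+\ddc v$ is admissible near $Z$.
\end{proposition}

\begin{proof}
Fix a K\"ahler form $\kappa$. For $t>0$, the class $[\alpha+t\kappa]$ is
the sum of a class in $\Kcal_\Omega$ and a K\"ahler class, so it lies in
$\Kcal_\Omega$.

We use induction on $m=\dim Z$, starting from the empty set. Let $S_0$ be
the union of the singular locus of $Z$ and its components of dimension
less than $m$. We first construct an analytic set $S$, with
$S_0\subset S\subset Z$ and $\dim S<m$, and a smooth form
$\omega\in[\alpha]$ such that
\begin{equation}\label{eq:tangential}
 \omega\in\Ccal_\Omega\ \text{on }S,\qquad
 \omega|_{T_xZ}\in\Ccal_{\Omega|T_xZ}\ \text{for }x\in Z\setminus S .
\end{equation}
If $m\le k$, the second condition is empty. In that case we take $S=S_0$
and apply the induction hypothesis.

Suppose that $m>k$. For each $m$-dimensional component $V$ of $Z$, choose
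an embedded resolution $\pi:W\to V$ that is biholomorphic over the
regular locus \cite{BM}. The manifold $W$ is K\"ahler. Choose a K\"ahler
form $\rho\ge\pi^*\kappa$ on it. Since $\int_V\Phi_m^\Omega(\alpha)>0$,
there are numbers $0<t<\delta$ such that $\theta=\pi^*\alpha+t\rho$
satisfies
\begin{equation}\label{eq:margin}
 \int_W\Phi_m^{\pi^*\Omega}(\theta)
 >2\delta\int_W\rho\,\Phi_{m-1}^{\pi^*\Omega}(\theta).
\end{equation}
Let $\eta\in[\alpha+\frac t2\kappa]$ be admissible. By
Lemma~\ref{lem:limit} and the convergence $a_l\Theta^{(l)}\to\Omega$, we
can fix $l$ so large that $\eta\in\Ccal_{\Theta^{(l)}}$ and that
\eqref{eq:margin} holds with $\Theta:=\pi^*\Theta^{(l)}$ in place of
$\pi^*\Omega$. The form $\Theta$ is closed. By
Lemma~\ref{lem:geometry}(iii), it is ideal at every point of $W$,
including the exceptional locus. Pullback preserves the relation $\ge0$,
so $\pi^*\eta\in\overline{\Ccal_\Theta}$. Hence
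$\pi^*\eta+t\rho-\frac t2\pi^*\kappa$ is a form in
$[\theta]\cap\Ccal_\Theta$. Proposition~\ref{prop:mass} gives $u$ such
that $\theta-2\delta\rho+\ddc u$ is weakly admissible for $\Theta$. Since
$t<\delta$, the same holds for $\pi^*\alpha-\delta\rho+\ddc u$.

Proposition~\ref{prop:gluing}, applied to $\pi^*\alpha$ and
$E=\pi^{-1}(S_0)$, gives a proper analytic set $Y\subset W$. Let $S$ be
the union of $S_0$ and the sets $\pi(Y)$ for all the components $V$. By
Remmert's theorem, $S$ is analytic and $\dim S<m$. Distinct components
meet only in $S_0$, so $\pi^{-1}(S)=Y$ on each resolution.

By induction there is $v\in C^\infty(X)$ such that $\alpha+\ddc v$ is
admissible on a neighborhood $G$ of $S$. Let $w$ be the function given by
Proposition~\ref{prop:gluing} for $\pi^*v$ and $O=\pi^{-1}(G)$. Identify
$W\setminus Y$ with $V\setminus S$. By Lemmas~\ref{lem:normal}
and~\ref{lem:limit}, at each point $x$ of this set, $\Ccal_{\Omega|T_xV}$
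is a convex upper set containing $\Ccal_\Theta$. It also contains the
restriction of $\alpha+\ddc v$ if $x\in G$. Therefore
\[
 \pi^*\alpha+\ddc w\in\Ccal_{\Omega|T_xV}\qquad(x\in V\setminus S).
\]
The functions $w-\pi^*v$ define a compactly supported smooth function on
$Z\setminus S$, which is a closed submanifold of $X\setminus S$. Extend
it to $g\in C_c^\infty(X\setminus S)$. Then $\omega=\alpha+\ddc(v+g)$
satisfies \eqref{eq:tangential}.

It remains to treat the normal directions. Let
$\psi=\sum_i\zeta_i\sum_j|g_{ij}|^2$, where $(\zeta_i)$ is a partition of
unity and the $g_{ij}$ generate the ideal of $Z$ near the support of
$\zeta_i$. Along $Z$ the form $\ddc\psi$ is semipositive, and at a
regular point its kernel is $T_xZ$. The sets
\[
 \{x\in Z:(\omega+s\ddc\psi)(x)\in\Ccal_\Omega\},\qquad s\ge0,
\]
are open in $Z$ and increase with $s$. They cover $Z$, by
\eqref{eq:tangential} and Lemma~\ref{lem:normal}. By compactness, one of
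them is all of $Z$. Since admissibility is an open condition, this
completes the induction.
\end{proof}

\section{Global existence and numerical positivity}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\omega\in[\alpha]$ be admissible and $k\le q\le p\le n$. The form
$\kappa^{p-q}\Phi_q(\omega)$ is $>0$. By compactness of the Grassmann
bundles, it is at least $\delta\kappa^p$ on every $p$-plane, for one
$\delta>0$. Integration over $V$ shows that (iii) implies (i), with the
uniform bound. In particular, $\Kcal_\Omega\subset\Pcal_\Omega$.

The set $\Kcal_\Omega$ is open, and it is convex by
Lemma~\ref{lem:limit}. For any $\alpha$, it contains $[\alpha+t\kappa]$
when $t$ is large. Proposition~\ref{prop:local} with $Z=X$ shows that it
is closed in $\Pcal_\Omega$. It is therefore a connected component of
$\Pcal_\Omega$, and (ii) is equivalent to (iii).

If (i) holds, then \eqref{eq:taylor} shows that the ray
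$\{[\alpha+t\kappa]:t\ge0\}$ lies in $\Pcal_\Omega$. This ray meets
$\Kcal_\Omega$, so it is contained in $\Kcal_\Omega$. This gives (iii).

If $X$ is projective, take $\kappa$ in the class of a very ample divisor.
Then $[\kappa]^{p-q}\cdot[V]$ is the class of a nonzero effective
$q$-cycle, so (i) holds for every $[\alpha]\in\Pcal_\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PDE}]
Clearly (iv) implies (iii). Integration shows that (iii) implies (i), and
\eqref{eq:taylor} shows that (i) implies (ii).

Assume (ii). For small $\varepsilon>0$, the closed form
$\Theta'=\Theta+\varepsilon\kappa^n$ is strictly ideal. We have
$\Phi_n^{\Theta'}=\Phi_n^\Theta+\varepsilon\kappa^n$, and the other
$\Phi_q$ are unchanged. Thus the ray $\{[\alpha+t\kappa]:t\ge0\}$ lies in
$\Pcal_{\Theta'}$. It meets $\Kcal_{\Theta'}$, so Theorem~\ref{thm:main}
gives $[\alpha]\in\Kcal_{\Theta'}$. By Theorem~\ref{thm:existence}, there
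is a unique $\omega\in[\alpha]\cap\Ccal_{\Theta'}$ with
$\Phi_n^{\Theta'}(\omega)=\varepsilon\kappa^n$. These conditions on
$\omega$ are exactly those of (iv). The projective statement follows by
taking hyperplane sections, as in the preceding proof.
\end{proof}

\section{Ideal limits and the mixed Hessian cones}\label{sec:limits}

\subsection{Multiplication by K\"ahler forms}

The next pointwise lemma is a version of the quotient concavity theorem
of Fang and Ma \cite{FMIdeal}. We prove it directly by symmetrizing in
two variables, an operation familiar from the theory of stable
polynomials \cite{BBL}. We write $D_\chi$ for the derivative in the
direction $\chi$.

\begin{lemma}\label{lem:kahlerfactor}
If $\Theta$ is ideal and $\chi\ge0$, then $\Theta(1+y\chi)$ is ideal for
all $y\ge0$, and its cone is nondecreasing in $y$.
\end{lemma}

\begin{proof}
Let $f$ be the density of $\Phi_n^\Theta$. It suffices to show that
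$f+yD_\chi f$ is an ideal polynomial of $(A,y)\in\Hcal\times\R$. Indeed,
its component then contains the upper set $\Ccal_\Theta\times[0,\infty)$,
and the slices of this component at $y\ge0$ are the required cones.

We use induction on the rank of $\chi$. If the rank is at most one, the
polynomial is $f(A+y\chi)$, which is ideal. Suppose the assertion holds
for $\chi\ne0$, and let $\sigma\ge0$ have rank one, with
$\chi\sigma\ne0$. Then
\[
 G(A,y,z)=(f+yD_\chi f)(A+z\sigma)=f+yD_\chi f+zD_\sigma f+yzP
\]
is ideal, where $P=D_\chi D_\sigma f\not\equiv0$. By
Lemma~\ref{lem:affine}, the polynomials $G_y$, $G_z$, and $P$ are ideal,
and the functions $a=D_\sigma f/P$ and $b=D_\chi f/P$ are concave and
nondecreasing on $U_P\subset\Hcal$. Put $\Delta=ab-f/P$. Since
$G/G_y=y+a-\Delta/(z+b)$ is nondecreasing in $z$, we have $\Delta\ge0$ on
$U_P$. The same lemma gives
\[
 U_G=\{(A,y,z):A\in U_P,\ z+b>0,\ (y+a)(z+b)>\Delta\}.
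\]
For $\xi,\eta>0$, the function
\[
 \xi a+\eta b-2\sqrt{\xi\eta\Delta}
 =-\inf\{\xi y+\eta z:(A,y,z)\in U_G\}
\]
is thus concave and nondecreasing on $U_P$. Taking convex combinations
with $\xi a+\eta b$, we see that the same holds for
$\xi a+\eta b-2r\sqrt\Delta$ whenever $\xi,\eta\ge0$ and
$0\le r\le\sqrt{\xi\eta}$.

The set $U=\{A\in U_P:a+b>0\}$ contains $\Ccal_\Theta$ and is an open
convex upper set. Completing squares, we find on $U$ that
\[
 \psi:=\frac{ab-\Delta}{a+b}
 =\min_{s\in\R,\ r\ge0}\Bigl\{\bigl((s-\tfrac12)^2+r^2\bigr)a
 +\bigl((s+\tfrac12)^2+r^2\bigr)b-2r\sqrt\Delta\Bigr\}.
\]
The product of the coefficients of $a$ and $b$ is
$(s^2+r^2-\frac14)^2+r^2\ge r^2$. Hence $\psi$ is concave and
nondecreasing. Finally,
\[
 f+yD_{\chi+\sigma}f=P\,(a+b)\,(y+\psi)
\]
is positive on the open convex upper set $\{A\in U,\ y+\psi>0\}$. At a
boundary point of this set, one of the three factors tends to zero. The
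others remain bounded, since concave functions are bounded above on
bounded sets. This proves the assertion for $\chi+\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
(i) For $A>0$, put $H(A)=n!\,\Phi_n^\Lambda(A)/A^n$. Choose an
$A$-unitary frame in which a given $B\in\Hcal$ is diagonal, with
eigenvalues $b_i$. Then
\[
 H(A+tB)=\sum_{I\ne\varnothing}\Lambda_I\prod_{i\in I}(1+tb_i)^{-1},
\]
where $\Lambda_I\ge0$ is the density of $\Lambda_{|I|}$ on the coordinate
plane indexed by $I$. So $H$ is convex and nonincreasing, and the proof
of Lemma~\ref{lem:product} applies with $\Xi=1$.

(ii) Take $\Theta^{(l)}=\Theta\prod_{i=1}^k(1+l\chi_i)$ and $a_l=l^{-k}$,
and apply Lemma~\ref{lem:kahlerfactor} to one factor at a time.

(iii) Recall that $g$ is right-Noetherian if the largest real roots of
$g,g',\dots,g^{(d-1)}$ exist and form a nonincreasing sequence. Put
$k=n-d$. Integrate $g$ from its largest root $k$ times, and normalize the
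result to a monic polynomial $G$. Then $G$ is right-Noetherian of degree
$n$. Set
\[
 \Theta=\frac1{n!}\sum_{j=0}^nG^{(n-j)}(0)\,\chi^j .
\]
The function $n!\,\Phi_n^\Theta(A)/\chi^n$ is the polarization of $G$,
evaluated at the eigenvalues of $A$. For a right-Noetherian polynomial,
the component of the positivity set of this function that contains large
multiples of $\chi$ is a convex upper set
\cite{LinConvexity,FMIdeal}; see \cite[Lemma 2.2]{FLZZ}. Thus $\Theta$ is
ideal, and $\Omega=\Theta\chi^k$ is an ideal limit by (ii). Up to a
positive factor, $\Phi_q^\Omega(A)$ is $\chi^k$ times the homogenization
of $g^{(n-q)}$ in $(A,\chi)$. This is the form $\Phi_q^g(A,\chi)$ of
\cite{FLZZ}.
\end{proof}

\subsection{Hyperbolic forms}\label{sec:hyperbolic}

Call a monic form $\Theta$ \emph{hyperbolic} if, at every point and for
some $B>0$, the polynomial $t\mapsto\Phi_n(A+tB)$ has only real roots for
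every $A\in\Hcal$. The homogenization
\[
 h(A,s)=\sum_js^j\,\Theta_j\,\frac{A^{n-j}}{(n-j)!}
\]
is then a hyperbolic polynomial in the direction $(B,0)$. By G\aa rding's
theorem \cite{Garding}, the component $\Gamma$ of $\{h\ne0\}$ containing
$(B,0)$ is a convex cone, and $h(y)\ne0$ for every complex $y$ with
$\Im y\in\Gamma$. The cone $\Gamma$ contains $(B',0)$ for all $B'>0$, so
its slice at $s=1$ is an open convex upper set. Hence hyperbolic forms
are ideal, and this slice is $\Ccal_\Theta$.

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
By Theorem~\ref{thm:main}, it suffices to show that $\Omega$ is an ideal
limit. The hypothesis gives $\chi_1\cdots\chi_j>0$ for all $j\le k$. We
construct, by induction on $j$, a closed hyperbolic form
\[
 \Theta=1+\Theta_1+\dots+\Theta_j,\qquad
 \Theta_j=\chi_1\cdots\chi_j,\qquad 0\in\overline{\Ccal_\Theta}.
\]
Such a form exhibits $\Theta_j$ as an ideal limit. Indeed,
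$\Theta^{(l)}=\sum_il^i\Theta_i$ is ideal with cone $l\,\Ccal_\Theta$.
These cones are nondecreasing by convexity, and
$l^{-j}\Theta^{(l)}\to\Theta_j$.

For $j=0$, take $\Theta=1$. Suppose that $\Theta$ has been constructed
for some $j<k$. By Lemma~\ref{lem:limit}, there is $l$ such that
$\chi_{j+1}\in l\,\Ccal_\Theta$ on $X$. In other words,
$e=(\chi_{j+1},l)\in\Gamma$ at every point. We apply an operator of the
type used by Nuij \cite{Nuij}: the polynomial $h'=h+sD_eh$ is the
homogenization attached to the closed monic form
\[
 \Theta'=\Theta+\chi_{j+1}\Theta+l\sum_ii\,\Theta_i,
\]
whose highest component is $\chi_1\cdots\chi_{j+1}$. Let $y=(A,s)$ be
complex, with $\Im y\in\Gamma$ and $\Im s\ge0$. All $n$ roots of
$t\mapsto h(y+te)$ lie in the open lower half-plane, so
$\Im(D_eh/h)(y)<0$. Therefore $h'=(h/D_eh+s)\,D_eh$ does not vanish at
$y$. It follows that $h'$ is hyperbolic and that its cone contains
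$\Gamma\cap\{s\ge0\}$. Thus $\Theta'$ is hyperbolic and
$0\in\overline{\Ccal_\Theta}\subset\overline{\Ccal_{\Theta'}}$.
\end{proof}

\section{Numerical criteria for the corrected LYZ equation}

\begin{proof}[Proof of Theorem~\ref{thm:LYZ}]
The forms $\Phi_q$ in the statement are those of the closed monic form
\[
 \Theta=\Re\bigl(e^{\ii\chi}U\bigr)
        -\cot\vartheta\,\Im\bigl(e^{\ii\chi}U\bigr),
\]
and \eqref{eq:LYZ} is the equation $\Phi_n(\omega)=0$. By
Theorem~\ref{thm:PDE}, we only need to show that $\Theta$ is strictly
ideal.

We work at a point, in the coframe given by $\chi$-smallness. Let $M$ be
a complex $(1,1)$-form with $\Im M\ge\chi$. Its matrix is invertible and
$\|M^{-1}\|\le1$, so all minors of $M^{-1}$ have modulus at most one. Let
$U_{I\bar J}$ be the coefficients of $U$. By Jacobi's formula for
complementary minors, the top component of $e^MU$ has density
\[
 \det M\,\Bigl(1+\sum_{|I|=|J|\ge1}\epsilon_{IJ}\,U_{I\bar J}
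 \det\bigl((M^{-1})_{JI}\bigr)\Bigr),\qquad|\epsilon_{IJ}|=1 .
\]
This is nonzero because $U$ is $\chi$-small.

Thus, for real $A$, all roots of $t\mapsto Z_n(A+t\chi)$ lie in the open
lower half-plane. The leading coefficient is positive. As $t$ runs over
$\R$, the argument of this polynomial therefore decreases from $n\pi$ to
$0$, and it passes through the $n$ values $\vartheta+j\pi$, $0\le j<n$.
So $\Phi_n(A+t\chi)$ has $n$ real roots. By
Section~\ref{sec:hyperbolic}, $\Theta$ is ideal.

Finally, any monic form $\Theta'$ close to $\Theta$ arises in the same
way from $U'=U+e^{-\ii\chi}(\Theta'-\Theta)$, which is still
$\chi$-small. Hence $\Theta'$ is ideal as well.
\end{proof}

\section{An example concerning the hypotheses}

In Theorem~\ref{thm:main}, it is not enough to assume that $\Ccal_\Omega$
is convex. Let $(X,\kappa)$ be a flat complex two-torus containing no
curves, and let $\Theta=1+\frac32\kappa^2$. In terms of the eigenvalues
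of $A$,
\[
 \Phi_1(A)=A,\qquad\Phi_2(A)=\tfrac12(\lambda_1\lambda_2+3)\,\kappa^2 .
\]
So $\Ccal_\Theta$ is the convex cone of positive forms. The form $\Theta$
is not ideal, since $\Phi_2$ does not vanish on the boundary of this
cone. A constant form $\alpha$ with eigenvalues $2$ and $-1$ satisfies
$\int_X\kappa\,\Phi_1(\alpha)>0$ and $\int_X\Phi_2(\alpha)>0$, and hence
all the inequalities in Theorem~\ref{thm:main}(i). However,
$\int_X\alpha^2<0$, so $[\alpha]$ contains no admissible form.

\end{document}
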